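\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cmll}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\n}[1]{\mathsf{#1}}
\newcommand{\case}[3]{#1\triangleright\{#2;#3\}}
\newcommand{\PS}{\textsc{Pspace}}
\newcommand{\ES}{\textsc{Expspace}}

\title{More Than Meets the Eye\\[1ex]
\large Equality of Classical Processes Is \ES-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
``Proofs as Processes'' reads proofs of linear logic as session-typed processes. Kokke, Montesi and Peressotti equipped this reading with a labelled transition system (lts) and a behavioural theory. A Curry--Howard isomorphism asks for one thing more: two processes should behave alike exactly when they are the same proof. We show that no lts of the usual kind can achieve this, even for finite processes without servers.

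The reason is a complexity theorem. Equivalence of cut-free proofs in multiplicative-additive linear logic with multiplicative units is \ES-complete. This is the word problem for the free $*$-autonomous category with binary products, and the previous lower bound was \PS. Bisimilarity of finite processes is decidable in polynomial space, so our impossibility result needs no unproved assumption. It also rules out canonical denotations and proof nets assembled from pieces of polynomial size.
\end{abstract}

\section{Introduction}

\paragraph{Background}
Abramsky~\cite{A94} and Bellin and Scott~\cite{BS94} proposed that linear logic~\cite{G87} should do for concurrency what natural deduction does for functional programming. Caires and Pfenning~\cite{CP10} and Wadler~\cite{W14} matched propositions with session types and proofs with processes. Wadler's calculus is called Classical Processes (CP). Kokke, Montesi and Peressotti~\cite{KMP19} extended it to Hypersequent Classical Processes (HCP), which has an lts and therefore a notion of bisimilarity. They compare this notion with contextual and denotational equivalence.

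\paragraph{The problem}
Those three equivalences all come from the side of processes. The logic has an equality of its own, generated by cut elimination and the permutation of independent rules. In the simply typed $\lambda$-calculus the corresponding equality has a semantic characterisation, by Friedman's completeness theorem~\cite{F75}. For processes, proof conversions are known to be \emph{sound} for suitable behavioural equivalences~\cite{PCPT14,A17}. The converse fails for the relational semantics, which identifies the two different proofs of $\vdash 1,1,\bot\otimes\bot$. One might hope to repair this with better observations.

\begin{quote}
Is there a transition system, or a denotational semantics, whose equivalence is exactly equality of proofs?
\end{quote}

Without units there is an answer: the proof nets of Hughes and van Glabbeek describe a proof by a set of small objects, and they are canonical~\cite{HG05,GH16}. But the units $1$ and $\bot$ are the types of finished sessions, and every type of HCP is built from them.

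With units, Heijltjes and Houston~\cite{HH16} proved that equality is \PS-complete in the multiplicative fragment. Their theorem does not answer our question, because polynomial space is just what a bisimulation game on finite processes can use. Once choices are added, exhaustive search decides equality in exponential space. To our knowledge, neither bound had been improved.

\paragraph{This paper}
We close the gap at its upper end, and so answer the question negatively.
\begin{enumerate}
\item Equality of cut-free processes is \ES-complete (Theorem~\ref{thm:main}). The lower bound uses only $1,\bot,\otimes,\parr,\oplus,\with$, with no atoms, servers or cuts.
\item Consider any lts with states and runs of polynomial size and transitions decidable in polynomial space. Its bisimilarity, simulation equivalence and trace equivalence all differ from equality of proofs. The same holds for denotations made of polynomial-size observations (Theorem~\ref{thm:nogo}).
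\item Proving two small processes equal can take doubly exponentially many conversions (Corollary~\ref{cor:long}).
\end{enumerate}

The idea of the lower bound is as follows. A small process can offer $m$ independent choices. Permuting them to the front yields $2^m$ branches, which can then be rewritten separately. Each branch stores one bit in the order of its actions. The actions performed before the choices are common to all branches, and their order stores the state of a controller. An action can leave the branches only if every branch is able to release it, and this lets the controller read and write an exponential memory.

\section{Classical Processes and Their Equality}

\subsection{Processes and typing}
We use cut-free CP without servers. It embeds in HCP~\cite{KMP19}. Types are given by
\[A,B::=1\mid\bot\mid A\otimes B\mid A\parr B\mid A\oplus B\mid A\with B.\]
Processes and their typing rules are as follows. The rule for $\n{inr}$ is symmetric to that for $\n{inl}$.
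\begin{gather*}
\frac{}{x[].0\vdash x{:}1}\qquad
\frac{P\vdash\Gamma}{x().P\vdash\Gamma,x{:}\bot}\qquad
\frac{P\vdash\Gamma,y{:}A\quad Q\vdash\Delta,x{:}B}{x[y].(P\mid Q)\vdash\Gamma,\Delta,x{:}A\otimes B}\\[1ex]
\frac{P\vdash\Gamma,y{:}A,x{:}B}{x(y).P\vdash\Gamma,x{:}A\parr B}\qquad
\frac{P\vdash\Gamma,x{:}A}{x\triangleleft\n{inl}.P\vdash\Gamma,x{:}A\oplus B}\\[1ex]
\frac{P\vdash\Gamma,x{:}A\quad Q\vdash\Gamma,x{:}B}{\case{x}{P}{Q}\vdash\Gamma,x{:}A\with B}
\end{gather*}
We identify a typed process with its derivation, drawn with the root at the bottom. A rule is \emph{below} another if it lies on the path from the root to it. Each rule acts on one \emph{occurrence} of a subformula of the root sequent. We refer to rules by these occurrences, and usually omit channel names.

\subsection{Equality}
A \emph{step} $S[-]$ is either a unary rule, or a $\otimes$ rule in which one premise is a hole and the other is a fixed derivation, the \emph{side premise}.

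\begin{definition}[Equality]
The relation $\equiv$ is the least congruence containing the following \emph{conversions}.
\begin{align}
S[S'[P]]&\equiv S'[S[P]]\\
S[\case{z}{P}{Q}]&\equiv\case{z}{S[P]}{S[Q]}\\
\case{x}{\case{z}{P}{Q}}{\case{z}{R}{T}}&\equiv\case{z}{\case{x}{P}{R}}{\case{x}{Q}{T}}
\end{align}
In each case both sides must derive the same sequent, with their rules acting on the same occurrences.
\end{definition}

These are the usual rule permutations~\cite{HH16,GH16}. Two proofs are equal up to cut elimination and axiom expansion exactly when their cut-free, expanded forms are related by such permutations~\cite{DL23}. Thus $\equiv$ is equality in the free $*$-autonomous category with binary products. Our proofs use only the definition above.

A step \emph{consumes} the occurrence on which it acts and the formulas of its conclusion that it passes to its side premise. It \emph{exposes} the immediate subformulas of that occurrence that it passes to its hole. Conversion (1) applies to $S[S'[P]]$ whenever $S'$ consumes nothing that $S$ exposes. We then say that $S'$ \emph{sinks} below $S$, or that $S$ is \emph{lifted} above $S'$. By (2), a step sinks below an unrelated $\with$ rule if it is the bottom step of both premises.

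\begin{example}\label{ex:two}
The sequent $a{:}1,b{:}1,x{:}\bot\otimes\bot$ types both
\[x[y].(y().a[].0\mid x().b[].0)\qquad\text{and}\qquad x[y].(y().b[].0\mid x().a[].0).\]
No conversion applies to either, so they are different proofs. They have the same relational denotation.
\end{example}

\begin{theorem}\label{thm:main}
Deciding whether $P\equiv Q$, given $P\vdash\Gamma$ and $Q\vdash\Gamma$, is \ES-complete under polynomial-time reductions.
\end{theorem}

Sections~\ref{sec:boards} and~\ref{sec:encoding} develop the lower bound. All proofs are in the appendix.

\subsection{Slices}
A \emph{resolution} picks one side of every occurrence of $\with$ in the root sequent. Its \emph{slice} is the part of a derivation obtained by keeping the chosen premise of each $\with$ rule. The leaves of a slice are $1$ rules and its only branching rules are $\otimes$ rules. Hence
\begin{equation}\label{eq:count}
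\text{every subtree of a slice has one more leaf than it has $\otimes$ rules.}
\end{equation}

\begin{lemma}\label{lem:slices}
Let $R$ and $R'$ differ by one conversion. There is a pair of occurrences such that the following holds for every resolution.
\begin{enumerate}
\item[(a)] The slices of $R$ and $R'$ contain the same rules, with the same selections.
\item[(b)] If $r$ is below $r'$ in one slice and above it in the other, then $r,r'$ act on that pair.
\item[(c)] Every $\otimes$ rule has a premise whose set of leaves is the same in both slices.
\end{enumerate}
\end{lemma}

\section{Boards}\label{sec:boards}

We first isolate the puzzle that conversions will play. Its pieces are events, each of which is either early or late. Thresholds force some events to be early, and clauses force some to be late.

\begin{definition}[Boards]
A \emph{board} consists of:
\begin{itemize}
\item disjoint sets of \emph{events} $E_0,E_1,E_2,E_3$, called \emph{levels}, with thresholds $\theta_0,\dots,\theta_3\ge1$;
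\item a number $m\ge1$, which determines the \emph{addresses} $s\in\{0,1\}^m$;
\item a list of \emph{clauses}, each a nonempty set of events with at most one \emph{condition} $s_j=b$;
\item a set $L^{\n{init}}$ of events.
\end{itemize}
Events of levels $0$ and $1$ are \emph{shared}, and the others are \emph{private}. A clause is \emph{active} at $s$ if it has no condition or $s$ satisfies its condition.

A \emph{state} is a family $(L_s)_s$ of sets of events that agree on shared events. An event is \emph{late} at $s$ if it is in $L_s$, and \emph{early} otherwise. A state is \emph{legal} if, at every address, at least $\theta_\ell$ events of each level $\ell$ are early and every active clause contains a late event. A \emph{move} between legal states toggles either one shared event, or one private event at one address.

We require that $E_0=\{\circ,\star\}$, that $\theta_0=1$, and that $\circ$ belongs to no clause. The first clause $C_0$ has no condition. The \emph{initial state}, $L_s=L^{\n{init}}$ for all $s$, must be legal, with $\circ$ early and $\star$ late. The board is \emph{winnable} if moves lead from the initial state to a state in which $\star$ is early.
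\end{definition}

\begin{theorem}\label{thm:board}
Deciding whether a board is winnable is \ES-hard.
\end{theorem}

\paragraph{Programs}
We reduce from deterministic programs with finitely many Boolean registers $r_1,r_2,\dots$ and a memory of $2^m$ bits, all initially $0$. A \emph{location} is a register or $\n{mem}$, the bit addressed by $r_1,\dots,r_m$. There are program points $\n{start}$ and $\n{acc}$. Every point $q\ne\n{acc}$ has a location $\lambda$ and, for each $b\in\{0,1\}$, an instruction ``if $\lambda=b$, set $\lambda:=b'$ and go to $q'$''. Whether a program reaches $\n{acc}$ is \ES-hard, since the address registers can hold the head position of a Turing machine that uses exponential space.

The \emph{control graph} is undirected. Its nodes are the program points and, for each instruction, three fresh labelled nodes on a path
\[q\;\text{---}\;\n{test}(\lambda,b)\;\text{---}\;\n{free}(\lambda)\;\text{---}\;\n{test}(\lambda,b')\;\text{---}\;q'.\]
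This graph has no triangles. No two $\n{test}$ nodes are adjacent, and no two $\n{free}$ nodes are.

\paragraph{The board of a program}
Take a Boolean variable $p_v$ for each node $v$, and two variables $r_i^0,r_i^1$ for each register. Let $n$ be the number of variables. Level $1$ consists of the $2n$ literals, with $\theta_1=n-1$. The private levels are
\[E_2=\{h,g_1,\dots,g_m\},\qquad E_3=\{k,x^0,x^1\},\qquad\theta_2=\theta_3=1.\]
The events $x^0,x^1$ store a bit, $k$ locks it, and $h$ exempts it from being tested. The clauses, written as disjunctions, are the following.
\[
\begin{array}{lll}
\text{Rails}&z\vee\neg z&z\text{ a variable}\\[.5ex]
\text{Control}&\bigvee_v p_v\\
&\neg p_v\vee\neg p_{v'}&v\ne v'\text{ not adjacent}\\[.5ex]
\text{Registers}&r_i^0\vee r_i^1\\
&\neg p_v\vee\neg r_i^0\vee\neg r_i^1&v\text{ not labelled }\n{free}(r_i)\\
&\neg p_v\vee r_i^b&v\text{ labelled }\n{test}(r_i,b)\\[.5ex]
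\text{Memory}&x^0\vee x^1\\
&\neg p_v\vee x^b\vee h&v\text{ labelled }\n{test}(\n{mem},b)\\
&g_j\vee r_j^{1-b}&\text{with condition }s_j=b\\[.5ex]
\text{Lock}&k\vee\bigvee\{p_v: v\text{ labelled }\n{free}(\n{mem})\}\\
&k\vee\neg p_v&v\text{ not labelled }\n{free}(\n{mem})\\
&k\vee r_j^b\quad\text{and}\quad k\vee\neg r_j^{1-b}&\text{with condition }s_j=b\\[.5ex]
\text{Win}&\star\vee p_{\n{acc}}\\
&\star\vee\neg p_v&v\ne\n{acc}
\end{array}
\]
The set $L^{\n{init}}$ consists of $\star,g_1,\dots,g_m,k,x^0$ and the true literals of the valuation in which exactly $p_{\n{start}}$ and the $r_i^0$ hold. This board is winnable exactly when the program accepts.

\section{Boards as Processes}\label{sec:encoding}

Fix a board. We construct processes $P$ and $Q$ that are equal exactly when it is winnable.

\subsection{The type}
Write $X^t$ for $X\parr\cdots\parr X$ with $t$ copies, and
\[\varepsilon=\bot\otimes\bot,\qquad\langle t\rangle X=\bot\otimes(\bot\otimes\cdots(\bot\otimes X))\quad\text{with $t$ tensors}.\]
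We call $\varepsilon$ an \emph{edge}, and the $t$ tensors of $\langle t\rangle X$ \emph{guards}. Define weights by
\[w_0=1,\qquad w_{\ell+1}=1+\sum_{i\le\ell}|E_i|\,w_i\quad(\ell\le3),\qquad W=w_4+m.\]
There are only four levels, so the weights are polynomial in the size of the board.

An event $e$ of level $\ell$ has the type
\[\n{Ev}_e=\langle W\rangle(\n{key}_e\parr\varepsilon^{w_\ell}),\qquad\text{where }\n{key}_e=1\oplus1.\]
It comes with $W+w_\ell$ occurrences of $1$, its \emph{absorbers}, one for each of its guards and edges. Let $T_\ell$ be the $\parr$ of the types and absorbers of all events of level $\ell$. Let $A_1,\dots,A_m$ and each $\n{port}_e$ denote occurrences of $\bot\with\bot$. Define
\begin{align*}
F_\ell&=T_\ell\parr\n{Gate}_\ell\qquad(\ell=0,1,3),\\
F_2&=A_1\parr\cdots\parr A_m\parr T_2\parr\n{Gate}_2,\\
\n{Gate}_\ell&=1^{\theta_\ell w_\ell+1}\otimes\langle\theta_\ell w_\ell\rangle F_{\ell+1},\\
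F_4&=\mathop{\with}\nolimits_{C}\,(K_C\oplus K_{C_0}),\\
K_C&=\varepsilon\parr1\parr\n{Check}_C,\\
\n{Check}_C&=\Big(1^W\parr\bigotimes_{e\in C}\n{port}_e\Big)\otimes\langle W\rangle\bigotimes_{e\notin C}\n{port}_e.
\end{align*}
Here $C$ ranges over the list of clauses. The displayed occurrences of $1$ on the left of a gate or a check are its \emph{roots}. The edge displayed in $K_C$ is the \emph{spare edge}. Our processes have one free name, of type $F_0$. The choices made at $A_1,\dots,A_m$ form an address.

The design rests on \eqref{eq:count}: the roots of a gate or check need enough tensors to connect them. An event that is opened before its gate can lend its edges to the gate. An event that is still unopened can lend its guards to a check. The weights prevent anything else from taking their place.

\subsection{Standard processes}
A guard \emph{holds} an occurrence of $1$ if its left premise is the derivation of $\vdash\bot,1$ with that $1$. This is a step from $\vdash\Theta,X$ to $\vdash\Theta,\bot\otimes X,1$.

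An edge holds a $1$ in the same way, with its other $\bot$ removed by a $\bot$ rule immediately above. This \emph{edge step} goes from $\vdash\Theta$ to $\vdash\Theta,\varepsilon,1$. Its \emph{orientation} says which $\bot$ accompanies the $1$; by default it is the left one. An edge step can be lifted into either premise of a $\otimes$ rule. It sinks below any step that exposes neither its edge nor its $1$.

To \emph{fire} an event is to let its guards hold their absorbers, apply its $\parr$ rules, and let its edges hold their absorbers. After firing, only the key remains.

\begin{definition}[Standard processes]
A \emph{standard process} for a legal state is built from the root upwards. For $\ell=0,\dots,3$:
\begin{enumerate}
\item Apply the outer $\parr$ rules of $F_\ell$. If $\ell=2$, branch on every $A_j$ and remove the resulting $\bot$. Continue separately for each address $s$.
\item Choose $\theta_\ell$ early events of level $\ell$ as \emph{suppliers}. Fire all early events of level $\ell$, but leave the edges of the suppliers unused.
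\item Apply the gate. Its left premise receives the unused edges. After the $\parr$ rules, each of these holds a root, and the last root is the leaf. The right premise receives everything else, and the guards of the gate hold the absorbers of those edges.
\end{enumerate}
At $F_4$, branch on $C$. Select $K_C$ if $C$ is active at $s$, and $K_{C_0}$ otherwise. Let $C'$ be the selected clause, and continue as follows.
\begin{enumerate}\setcounter{enumi}{3}
\item Apply the outer $\parr$ rules and let the spare edge hold the $1$ beside it. Choose a late event $f\in C'$ as \emph{supplier}, and fire all other late events.
\item Apply the check, sending $\n{Ev}_f$ and the absorbers of its edges to the left. Send each exposed key to the side of its port. On the left, apply the $\parr$ rules and fire $f$, with its guards holding the $W$ roots instead of their absorbers. On the right, the guards of the check hold those $W$ absorbers.
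\item Split the tensors of ports so that each key meets its port. Derive $\vdash\n{key}_e,\n{port}_e$ by branching on the port and selecting the same side of the key.
\end{enumerate}
All edges have the default orientation. The order of independent steps is immaterial up to $\equiv$.
\end{definition}

A standard process has exponential size. For the initial state, however, all suppliers can be chosen independently of the address. A conditional clause is active at some address, so it does contain an event of $L^{\n{init}}$. This allows us to postpone the address choices.

Define $P$ like a standard process for the initial state, with the following change. Do not branch on the $A_j$ at level $2$. In the branch for a clause with condition $s_j=b$, branch on $A_j$ just before making the selection. Pass every remaining $A_i$ to the side premise of the $i$th guard of the check, and derive $\vdash A_i,\bot,1$ there. This is possible because $W\ge m$.

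The process $P$ has polynomial size. Sinking the rules for the $A_j$ and their $\bot$s shows that it is equal to a standard process for the initial state.

Let $\sigma$ exchange the two occurrences of $\bot$ in the edge of $\circ$, and also those in the edge of $\star$. This symmetry of $F_0$ maps derivations to derivations and conversions to conversions. Put $Q=\sigma P$.

\subsection{Moves are conversions}
Everything in this direction follows from one local equation.

\begin{lemma}[Exchange]\label{lem:exchange}
Suppose that an edge step lies immediately below a guard or another edge that holds a $1$. Up to $\equiv$, they can exchange the occurrences of $1$ that they hold. The lower edge reverses its orientation, and nothing else changes.
\end{lemma}

\begin{lemma}[Change of supplier]\label{lem:supplier}
In a standard process, a supplier of a gate can be replaced by any early event of that level that is not yet a supplier. The supplier of a check can be replaced by any late event of its clause. The result is an equal standard process for the same state.
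\end{lemma}

\begin{proposition}\label{prop:complete}
If the board is winnable, then $P\equiv Q$.
\end{proposition}

\subsection{Conversions are moves}
A process equal to $P$ need not look standard at all. We nevertheless read a state off it. The first observation is that keys cannot be separated from their ports.

\begin{lemma}[Anchoring]\label{lem:anchor}
If $R\equiv P$, then in every slice of $R$ the rule for $\n{key}_e$ is above the rule for $\n{port}_e$.
\end{lemma}

So the guards of $e$, the four gates and the check all lie on the path to $\n{key}_e$. Call an event of level $\ell$ \emph{early} in a slice if its innermost guard is below $\n{Gate}_\ell$, and \emph{late} otherwise.

\begin{lemma}\label{lem:state}
For every $R\equiv P$, this defines a legal state. For $P$ it is the initial state. One conversion changes the state by toggling at most one event, at some set of addresses.
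\end{lemma}

\begin{proposition}\label{prop:sound}
If $P\equiv Q$, then the board is winnable.
\end{proposition}

Theorem~\ref{thm:board} and Propositions~\ref{prop:complete} and~\ref{prop:sound} give the lower bound of Theorem~\ref{thm:main}. They also bound the length of equational proofs.

\begin{corollary}\label{cor:long}
For every $m$ there are equal processes of size polynomial in $m$ such that every chain of conversions between them has length at least $(2^{2^m}-1)/2$.
\end{corollary}

\section{Behavioural Theory}

We return to the question of the Introduction. The next definition constrains only the size of a semantics. It does not require compositionality, and it places no restriction on what labels may reveal.

\begin{definition}[Polynomial semantics]
Let $n$ be the size of a process together with its typing. A semantics is \emph{polynomial} if it has one of the following forms, for a fixed polynomial $p$.
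\begin{itemize}
\item It assigns to the process an lts with an initial state. States, labels and paths have length at most $p(n)$. The initial state can be computed, and transitions can be decided, in space $p(n)$.
\item It assigns to the process a denotation, which is a partial map from observations to weights. Both are strings of length at most $p(n)$. The map, including whether it is defined, is computable in space $p(n)$ from the process and the observation.
\end{itemize}
\end{definition}

On our fragment the lts of HCP is polynomial, once fresh names are drawn from a pool of polynomial size, because every transition consumes a constructor. The relational semantics is polynomial too. So is a proof net given as a set of linkings whose membership is decidable in polynomial space, as in~\cite{HG05}.

\begin{theorem}\label{thm:nogo}
No polynomial lts semantics has $\equiv$ as its strong or weak bisimilarity, simulation equivalence or trace equivalence. No polynomial denotational semantics has $\equiv$ as its equality.
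\end{theorem}

A semantics for a larger calculus restricts to our fragment. The theorem therefore applies to CP and HCP with cuts, servers or further constructs, as long as the equality sought agrees with $\equiv$ on this fragment.

\begin{remark}
Both choices and units are needed. Without units, canonical proof nets give a polynomial semantics for $\equiv$. Without choices, every proof has polynomial size, and the set of all proofs equal to a given one is a polynomial denotation.
\end{remark}

\section{Related Work}

The closest work is the \PS-completeness theorem of Heijltjes and Houston~\cite{HH16}, which reduces from the constraint logic of Hearn and Demaine~\cite{HD05}. We borrow from them the use of $\bot\otimes\bot$ as an edge, of surplus copies of $1$ as absorbers, and of counting to constrain proofs. The simultaneous reversal of two edges in Proposition~\ref{prop:complete} also comes from their analysis of parity. Their argument works with rewirings of proof nets~\cite{BCST96}. The new ingredients here are the use of branches as memory, the anchoring of events by additive dependencies, and the weighted gates and checks.

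Boards are a succinct relative of known reconfiguration problems, for Boolean formulas~\cite{GKMP09} and for covers of bounded size~\cite{IDH11}. The simulation of a deterministic machine by undirected moves goes back to Lewis and Papadimitriou~\cite{LP82}.

Without units, equivalence of cut-free multiplicative-additive proofs is decidable in logarithmic space~\cite{B17}. Acclavio, Heijltjes and Hughes~\cite{AHH26} recently studied canonical nets for the intuitionistic multiplicative fragment. Di Guardia~\cite{D24} observed that equivalence is undecidable in full linear logic, where it encodes provability through the additive unit $\top$. That unit is not a type of HCP, and our bound uses neither it nor exponentials.

P\'erez, Caires, Pfenning and Toninho~\cite{PCPT14} and Atkey~\cite{A17} validate proof conversions with respect to observational equivalences. Montesi and Peressotti~\cite{MP21} give a general recipe for extracting transition systems from derivations. Theorem~\ref{thm:nogo} limits what any polynomial instance of such a recipe can distinguish.

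\section{Conclusions and Future Work}

Proofs and processes can share their syntax, their types and their transitions. In classical linear logic with units and choices, they cannot also share an equality given by a polynomial semantics. Equality of proofs can run any computation that fits in exponential space, and such a semantics cannot follow it. Our hard pairs $P,Q$ even have the same relational denotation, since an edge has only one relational observation.

This leaves a choice for the ``Proofs as Processes'' programme. One can keep equality of proofs and accept observations of superpolynomial cost. Alternatively, one can add equations to the logic. Our lower bound says nothing about calculi with the Mix rules and an isomorphism $1\cong\bot$, where the two proofs of Example~\ref{ex:two} become equal. It also leaves open the complexity of the intuitionistic fragment with choices, because our edges rely on sequents with several occurrences of $1$.

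\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:slices}]
In a slice, a $\with$ rule is unary and can be regarded as a step. A conversion either leaves the slice unchanged or replaces a subtree $S[S'[U]]$ by $S'[S[U]]$. Here $S,S'$ act on the two occurrences named by the conversion. This gives (a). Rules in $U$ and in the side premises never come to lie below $S$ or $S'$, which gives (b). The two steps keep their side premises, and every other rule keeps the leaves of all its premises. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:board}]
The board of a program is computable in polynomial time, and its initial state is legal. We show that it is winnable exactly when the program accepts.

\emph{Walks.} A \emph{configuration} $(v,r,\mu)$ consists of a node, register values and a memory, such that $\lambda=b$ if $v$ is labelled $\n{test}(\lambda,b)$. A \emph{walk} proceeds by going to an adjacent node with the same data, or by changing $\lambda$ at a node labelled $\n{free}(\lambda)$. A configuration is \emph{reachable} if a walk leads to it from the initial one.

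Between consecutive visits to program points, a walk stays on the path of one instruction. By the two tests, it either returns to the same configuration or executes that instruction forwards or backwards. The program is deterministic and stops at $\n{acc}$. Thus its remaining running time, in $\mathbb N\cup\{\infty\}$, changes by at most one between such visits. It follows that $\n{acc}$ is reachable exactly when the program accepts, and that a walk to $\n{acc}$ is at least as long as the run.

\emph{Acceptance implies winning.} Represent $(v,r,\mu)$ by the following legal state. The event $\star$ is late and $\circ$ is early. The late literals are those of the valuation in which exactly $p_v$ and the $r_i^{r_i}$ hold. At address $s$, the late events of level $3$ are $k$ and $x^{\mu(s)}$. At level $2$, all $g_j$ are late and $h$ is early, with one exception. If $v$ tests the memory and $s\ne(r_1,\dots,r_m)$, then $s$ is \emph{exempt}: $h$ is late, and one $g_j$ with $r_j\ne s_j$ is early.

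To flip a variable, first make its false literal late, and then make its true literal early. The threshold allows the intermediate state, and additional late events never violate a clause. We simulate a walk as follows.
\begin{itemize}
\item To go from $v$ to $v'$, set $p_{v'}$ and then clear $p_v$. If $v'$ tests the memory, first exempt each unaddressed $s$, by making a suitable $g_j$ early and then $h$ late. If $v$ tests the memory, undo the exemptions afterwards.
\item To change $r_i$ from $b$ to $1-b$, set $r_i^{1-b}$ and then clear $r_i^b$.
\item To change the addressed bit from $b$ to $1-b$, make $k$ early at that address. Then make $x^{1-b}$ late, $x^b$ early, and $k$ late.
\end{itemize}
All these states are legal. At $\n{acc}$, the Win clauses allow $\star$ to become early.

\emph{Winning implies acceptance.} Consider a sequence of moves from the initial state. By Rails and $\theta_1=n-1$, there are always $n$ or $n+1$ late literals. In the first case they form a valuation satisfying Control and Registers, and we call the state \emph{stable}. Let $\nu$ be the valuation of the most recent stable state. At most one late literal is false in $\nu$, and $\nu$ changes in one variable at a time.

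At every address, at least one of $x^0,x^1$ is late. Let $\mu(s)$ be the value $b$ such that $x^b$ was the only late one at $s$, at the most recent moment when only one was late. If both are late at $s$, then $k$ is early at $s$, because $\theta_3=1$.

We maintain a \emph{witness}: a reachable configuration $(v,r,\mu)$ such that $p_v$ and all $r_i^{r_i}$ are true in $\nu$. The initial configuration is the first witness. It needs updating in three cases.

First, $r_i^{r_i}$ may become false. Then both $r_i^0$ and $r_i^1$ were true, so $v$ is labelled $\n{free}(r_i)$. Change $r_i$ in the witness.

Second, $p_v$ may become false. Some $p_{v'}$ remains true, and $v'$ is adjacent to $v$. Adjacent nodes are not both $\n{free}$, so each register has exactly one true variable. We move the witness to $v'$, and must check any test there. A register test holds by the Registers clauses. Suppose that $v'$ is labelled $\n{test}(\n{mem},b)$, and put $s=(r_1,\dots,r_m)$. The state has just become stable, so $\neg p_{v'}$ and every $r_j^{1-s_j}$ are early. At $s$, therefore, every $g_j$ is late, $h$ is early, and $x^b$ is late. The Lock clause $k\vee\neg p_{v'}$ makes $k$ late, so $x^{1-b}$ is early. Hence $\mu(s)=b$.

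Third, some $\mu(s)$ may change. Just before this move, $k$ was early at $s$. By the Lock clauses, the following literals are late:
\begin{itemize}
\item $p_f$, for some node $f$ labelled $\n{free}(\n{mem})$;
\item $\neg p_u$, for every node $u$ without that label;
\item $r_j^{s_j}$ and $\neg r_j^{1-s_j}$, for every $j$.
\end{itemize}
Some node labelled $\n{free}(\n{mem})$ is true in $\nu$. Otherwise $p_f$ would be false, and so would $\neg p_u$ for a true node $u$, giving two false late literals. Move the witness to this node, which is $v$ or a neighbour of $v$ and carries no test. Each register has exactly one true variable. At least one of $r_j^{s_j}$ and $\neg r_j^{1-s_j}$ is true in $\nu$, so $r_j=s_j$. We may therefore change $\mu(s)$ in the witness.

Finally, suppose that $\star$ is early. The same count of false literals, applied to the Win clauses, shows that $p_{\n{acc}}$ is true in $\nu$. The witness is then at $\n{acc}$ or next to it, so the program accepts.
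\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Write $E(-,-)$ for the $\otimes$ rule of the lower edge, and $B_1,B_2$ for the rules of its two $\bot$s. Write $G(-,-)$ for the upper $\otimes$ rule, and $B$ for the $\bot$ rule in its side premise. Let $1_a,1_b$ be the two leaves and $U$ the rest of the derivation. Each line below follows by instances of conversion (1).
\begin{align*}
E\big(B_1 1_a,\;B_2\,G(B1_b,U)\big)
&\equiv E\big(B_1 1_a,\;G(B_2B1_b,U)\big)\\
&\equiv G\big(E(B_1 1_a,\,B_2B1_b),\;U\big)\\
&\equiv G\big(B\,E(B_1 1_a,\,B_2 1_b),\;U\big)\\
&\equiv G\big(E(B_1B1_a,\,B_2 1_b),\;U\big)\\
&\equiv E\big(G(B_1B1_a,U),\;B_2 1_b\big)\\
&\equiv E\big(B_1\,G(B1_a,U),\;B_2 1_b\big).
\end{align*}
The other orientations are mirror images of this calculation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:supplier}]
We replace a supplier $f$ by $f'$. None of the rearrangements below crosses a $\with$ rule.

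\emph{Gates.} For each $i\le w_\ell$, let $f_i,f_i'$ be the $i$th edges of the two events, with absorbers $a_i,a_i'$. Initially $f_i$ holds a root $d_i$, some guard $y_i$ of the gate holds $a_i$, and $f_i'$ holds $a_i'$.

Lift the step of $f_i'$ into the right premise, to just below $y_i$, and apply Lemma~\ref{lem:exchange}. Now $y_i$ holds $a_i'$ and $f_i'$ holds $a_i$. Sink this edge step below the gate, lift it into the left premise to just below $f_i$, and exchange again. Now $f_i'$ holds $d_i$ and $f_i$ holds $a_i$, so the step of $f_i$ sinks below the gate. The edge $f_i'$ has been reversed twice, and so has its default orientation.

\emph{Checks.} The port of $f'$ is in the left premise. Lift the steps that fire $f'$ into that premise, above the $\parr$ rules that expose the roots. For $i\le W$, let $f_i,f_i'$ now denote the $i$th guards of the events, with absorbers $a_i,a_i'$. Let $y_i$ be the guard of the check that holds $a_i$, let $d_i$ be the root held by $f_i$, and let $z$ be held by the spare edge. Bring the spare edge immediately below $f_i'$, $y_i$, $f_i$ and $f_i'$ in turn, exchanging each time:
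\[
\begin{array}{l|cccc}
&\text{spare}&f_i&f_i'&y_i\\\hline
\text{initially}&z&d_i&a_i'&a_i\\
\text{after }f_i'&a_i'&d_i&z&a_i\\
\text{after }y_i&a_i&d_i&z&a_i'\\
\text{after }f_i&d_i&a_i&z&a_i'\\
\text{after }f_i'&z&a_i&d_i&a_i'
\end{array}
\]
The spare edge crosses the check only while holding an occurrence that is exposed below the check. It holds $d_i$ only while travelling from $f_i$ to $f_i'$, above the rule that exposes $d_i$. So all these movements are allowed. It is reversed four times, and regains its orientation. Once every $i$ has been treated, $f$ is fired with its own absorbers, and its steps sink below the check.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Let $R$ be standard for a state $L$, and let a move lead from $L$ to $L'$ by toggling an event $e$ of level $\ell$. We find an equal standard process for $L'$. If $e$ is private, we work inside the branch of the address concerned.

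Suppose that $e$ becomes early. Since $L'$ is legal, every selected clause contains a late event other than $e$. By Lemma~\ref{lem:supplier}, we may assume that $e$ supplies no check. Then $e$ is fired by the same steps in all the branches concerned. These steps consume only $\n{Ev}_e$, its subformulas and its absorbers. By conversions (1) and (2), they sink to just below $\n{Gate}_\ell$. The result is standard for $L'$.

Suppose instead that $e$ becomes late. Since $L'$ is legal, level $\ell$ has $\theta_\ell$ other early events. By Lemma~\ref{lem:supplier}, we may assume that $e$ does not supply the gate. Reversing the sinking just described gives a standard process for $L'$.

If the board is winnable, it follows that $P\equiv R$ for a standard $R$ in which $\star$ is early. The event $\circ$ is in no clause, so we may take it to be early too. One of these two events supplies $\n{Gate}_0$. Lift the edge step of the other into the left premise, to just below the edge step of the supplier, and exchange. Commute the two edge steps and exchange again. Each edge now holds its original $1$, and both have been reversed. Returning the steps to their places gives $\sigma R$. Therefore
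\[P\equiv R\equiv\sigma R\equiv\sigma P=Q.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
By Lemma~\ref{lem:slices}(a), the slices of $R$ make the same selections as those of $P$. So each slice contains exactly one port of $e$, and selects the side of $\n{key}_e$ that its resolution picks at that port.

Suppose that the path to the rule for the key does not pass through the rule for the port. Change the resolution at that port only. The new slice contains the same port, and the same rule for the key with the same selection. This contradicts the previous paragraph.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:state}]
\emph{The state is well defined.} An event of level $\ell$ is early exactly when its innermost guard is on the path from the root to $\n{Gate}_\ell$. A $\with$ rule on this path acts on an occurrence outside that gate. There is no such occurrence for $\ell\le1$, and for $\ell\ge2$ there are only the $A_j$. Hence the status of a shared event is the same in all slices, and that of a private event depends only on the address. For $P$ we obtain the initial state by construction.

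\emph{Thresholds.} Fix a slice, and consider the subtree above the left premise of $\n{Gate}_\ell$. It has at least $\theta_\ell w_\ell+1$ leaves. By \eqref{eq:count}, it has at least $\theta_\ell w_\ell$ tensor rules.

All ports are in the right premise, so by Lemma~\ref{lem:anchor} the subtree contains no key and no guard of an event. Earlier gates and their guards lie below it, and the subformulas of $F_{\ell+1}$ are on the right. Its tensors are therefore edges of events of level at most $\ell$ whose innermost guards are below the gate.

Lower levels have $w_\ell-1$ edges in total. If $t$ events of level $\ell$ are early, then
\[\theta_\ell w_\ell\le t\,w_\ell+w_\ell-1,\]
and so $t\ge\theta_\ell$.

\emph{Clauses.} Let $C$ be active at $s$. Take a slice with address $s$ that follows the branch of $C$. By Lemma~\ref{lem:slices}(a), it selects $K_C$. Consider the subtree above the left premise of the check.

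Its leaves include the $W$ roots and, by Lemma~\ref{lem:anchor}, one leaf for each key of $C$. It therefore has at least $W+|C|-1$ tensor rules. Exactly $|C|-1$ of these join ports. At most $w_4<W$ are edges, counting the spare edge. So at least one is a guard of an event $e$, and $e\in C$ by Lemma~\ref{lem:anchor}. The innermost guard of $e$ is then above the check, and hence above every gate. Thus $e$ is late at $s$.

\emph{Conversions.} The innermost guard of an event and its gate lie on a common path both before and after a conversion. If the status of the event changes, their order is reversed. By Lemma~\ref{lem:slices}(b), this happens for at most one event.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
Take a chain of conversions from $P$ to $Q$. Legality at an address $s$ depends only on $L_s$. So toggling a private event at several addresses, between two legal states, is a sequence of moves. By Lemma~\ref{lem:state}, the states along the chain are all reachable from the initial state. It suffices to show that $\star$ is early in one of them.

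Suppose not, and fix any resolution. Consider the left premise of $\n{Gate}_0$ in a process of the chain. As in the proof of Lemma~\ref{lem:state}, the tensors above it are edges of early events of level $0$. The only candidate is the single edge of $\circ$. By \eqref{eq:count}, this edge is present and the subtree has exactly two leaves, namely the two roots. One root is above each premise of the edge.

By Lemma~\ref{lem:slices}(c), a conversion leaves one of these premises with the same leaf. So the root above the left premise is the same throughout the chain. But it differs between $P$ and $Q=\sigma P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The processes $P$ and $Q$ are computable from a board in polynomial time. Hardness follows from Theorem~\ref{thm:board} and Propositions~\ref{prop:complete} and~\ref{prop:sound}.

For the upper bound, a cut-free derivation of a sequent of size $n$ has height at most $n$, and hence size $2^{O(n)}$. A nondeterministic machine can guess a chain of conversions while storing one derivation at a time. Savitch's theorem~\cite{S70} makes this search deterministic in exponential space.
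\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:long}]
Take a program of size polynomial in $m$ that increments its memory as a binary counter and accepts on overflow. It runs for at least $2^{2^m}$ steps. Let $P\equiv Q$ be the processes of its board.

By the proof of Proposition~\ref{prop:sound}, any chain from $P$ to $Q$ passes through a state in which $\star$ is early. Follow the witness from the proof of Theorem~\ref{thm:board} along the chain. One conversion toggles one event. It changes either one variable of $\nu$, or $\mu$ at the single address held in the registers, or neither. The witness therefore advances by at most two steps of a walk.

When $\star$ is early, the witness is within one step of $\n{acc}$. Every walk to $\n{acc}$ has length at least $2^{2^m}$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Each of these equivalences is decidable in polynomial space.

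For denotations, enumerate the observations and compare their weights. For traces, enumerate the sequences of labels of polynomial length, and search for a matching path on each side.

For bisimilarity and similarity, use the recursive characterisation in which a single transition on one side is answered by a transition, or a weak transition, on the other. Challenges and answers can be enumerated in polynomial space. Each round shortens the longest remaining path on at least one side and lengthens neither. The recursion therefore has polynomial depth.

If one of these equivalences were $\equiv$, Theorem~\ref{thm:main} would give $\ES\subseteq\PS$. This contradicts the space hierarchy theorem~\cite{SHL65}.
\end{proof}

\end{document}
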